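\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbf R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbf Z}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\title[A short proof of the QHD relaxation-time limit]{A short proof of the
relaxation-time limit for weak solutions to the quantum hydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Marcati and Zheng proved that vacuum-free weak solutions of the
collisional quantum hydrodynamics (QHD) system on the circle, with bounded
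generalized chemical potential, converge to a solution of the quantum
drift-diffusion (QDD) equation at a rate linear in the relaxation time. We give
a short proof of this theorem. One $L^2$ estimate for the operator
$\d_t+\frac14\d_x^4$ shows that the densities form a Cauchy family, and so
yields the limit and the rate together. No compactness argument, relative
entropy or higher regularity of the limit is needed, and the data may be
ill-prepared.

We also prove an entropy identity for the limit. It gives the dissipation
inequality of the original theorem when the doping profile is constant. A
stationary example shows that this inequality is false for general profiles.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the collisional quantum hydrodynamic (QHD) system on
$\T=\R/\Z$. In the diffusive scaling of \cite{MN}, which we use throughout, it
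reads
\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\d_t\rho_\tau+\d_xJ_\tau=0,\\
&\tau^2\d_tJ_\tau+\d_x\Big(\frac{\tau^2J_\tau^2}{\rho_\tau}+p(\rho_\tau)\Big)
+\rho_\tau\d_xV_\tau
=\frac12\rho_\tau\d_x\Big(\frac{\d_x^2\sqrt{\rho_\tau}}{\sqrt{\rho_\tau}}\Big)
-J_\tau,\\
&-\d_x^2V_\tau=\rho_\tau-\mathcal C(x),\qquad
(\rho_\tau,J_\tau)(0)=(\rho_0,J_{\tau,0}).
\end{aligned}\right.
\end{equation}
In semiconductor models \cite{J}, $\rho_\tau$ is the carrier density, $J_\tau$
the current, $V_\tau$ the electric potential, $\mathcal C$ the doping profile
and $\tau>0$ the relaxation time. The quantum term is understood through the
identities
\begin{equation}\label{eq:bohm}
\frac12\rho\,\d_x\Big(\frac{\d_x^2\sqrt\rho}{\sqrt\rho}\Big)
=\frac14\d_x(\rho\,\d_x^2\log\rho)
=\frac14\d_x^3\rho-\d_x\big[(\d_x\sqrt\rho)^2\big].
\end{equation}
Setting $\tau=0$ and eliminating the current gives the quantum drift-diffusion
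(QDD) equation
\begin{equation}\label{eq:QDD}
\left\{\begin{aligned}
&\d_t\bar\rho+\d_x\Big[\frac12\bar\rho\,
\d_x\Big(\frac{\d_x^2\sqrt{\bar\rho}}{\sqrt{\bar\rho}}\Big)
-\d_xp(\bar\rho)-\bar\rho\,\d_x\bar V\Big]=0,\\
&-\d_x^2\bar V=\bar\rho-\mathcal C(x),\qquad \bar\rho(0)=\rho_0.
\end{aligned}\right.
\end{equation}
Antonelli, Marcati and Zheng \cite[Theorem 6]{AMZ} justified this limit, with a
rate, for a class of weak solutions. Our aim is a simpler proof of their
theorem.

\subsection{Physical framework and GCP solutions}

We keep the setting of \cite{AMZ}. The pressure $p\in C^2((0,\infty))$ comes
from an internal energy $f\geq0$ through $p(s)=sf'(s)-f(s)$, so that
$p'(s)=sf''(s)$. The doping profile lies in $L^1(\T)$, and
$\int_\T\mathcal C\,dx=\int_\T\rho_0\,dx=M_0$. Potentials have zero mean. The
energy and the higher order functional are
\begin{align*}
E_\tau(t)&=\int_\T\frac12(\d_x\sqrt{\rho_\tau})^2
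+\frac{\tau^2J_\tau^2}{2\rho_\tau}+f(\rho_\tau)+\frac12(\d_xV_\tau)^2\,dx,\\
I_\tau(t)&=\frac{\tau^2}2\int_\T\rho_\tau\mu_\tau^2
+(\d_t\sqrt{\rho_\tau})^2\,dx,
\end{align*}
where the chemical potential $\mu_\tau$ is defined by
\begin{equation}\label{eq:chem}
\tau\mu_\tau=-\frac{\d_x^2\sqrt{\rho_\tau}}{2\sqrt{\rho_\tau}}
+\frac{\tau^2J_\tau^2}{2\rho_\tau^2}+f'(\rho_\tau)+V_\tau.
\end{equation}
Weak solutions along which both functionals stay bounded are called \emph{GCP
solutions}, for ``generalized chemical potential'' \cite{AMZ1,AMZ}; see
Definition \ref{def:GCP}.

\subsection{Main result: relaxation-time limit}

J\"ungel, Li and Matsumura \cite{JLM} proved the limit for smooth solutions
near a constant state. Lattanzio and Tzavaras \cite{LT} treated high-friction
limits of weak solutions by relative energy, given a smooth limit and
well-prepared data. The result of \cite{AMZ} needs neither of these two
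assumptions. It was extended to the two-dimensional torus in \cite{Z}, again by
compactness and relative entropy. For much smoother solutions, \cite{AMZ2}
describes the initial layer and shows that the rate $\tau$ is optimal.

We write $H(\rho)=\int_\T\rho\log(\rho/M_0)\,dx$ for the entropy.

\begin{thm}[Relaxation-time limit]\label{thm:main}
Let $0<T<\infty$, and let $\tau$ range over a subset of $(0,\infty)$ with
infimum $0$. Let $(\rho_\tau,J_\tau)$ be GCP solutions of \eqref{eq:QHD} on
$[0,T]$ with the same initial density $\rho_0$. Assume that
$\rho_\tau\geq\delta>0$ and
\begin{equation}\label{eq:hyp}
\esssup_{0<t<T}\big(E_\tau(t)+I_\tau(t)\big)
+\int_0^T\!\!\int_\T\frac{J_\tau^2}{\rho_\tau}
+(\d_t\sqrt{\rho_\tau})^2\,dxdt\leq K,
\end{equation}
with $\delta$ and $K$ independent of $\tau$. Then there is a density
$\bar\rho\geq\delta$ with the following properties.
\begin{itemize}
\item[(1)] For a constant $C$ depending only on $M_0,K,\delta,T$ and $f$,
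\begin{equation}\label{eq:rate}
\|\rho_\tau-\bar\rho\|_{L^\infty_tL^2_x}
+\big\|\sqrt{\rho_\tau}\,(\d_x^2\log\sqrt{\rho_\tau}
-\d_x^2\log\sqrt{\bar\rho})\big\|_{L^2_{t,x}}\leq C\tau.
\end{equation}
\item[(2)] $\bar\rho$ is a weak solution of \eqref{eq:QDD} in the sense of
Definition \ref{def:QDD}.
\item[(3)] For every $t\in[0,T]$,
\begin{equation}\label{eq:entropy}
\begin{aligned}
H(\bar\rho(t))&+\int_0^t\!\!\int_\T(\d_x^2\sqrt{\bar\rho})^2
+\frac{16}3(\d_x\bar\rho^{1/4})^4\,dxds\\
&+\int_0^t\!\!\int_\T f''(\bar\rho)(\d_x\bar\rho)^2
+\bar\rho(\bar\rho-\mathcal C)\,dxds=H(\rho_0).
\end{aligned}
\end{equation}
In particular, $\bar\rho$ is a dissipative solution if $f$ is convex and
$\mathcal C\equiv M_0$.
\end{itemize}
\end{thm}

\begin{rem}
The bound \eqref{eq:hyp}, with $K=K(M_0,E_0,I_0,\delta,T)$, is a hypothesis of
\cite[Theorem 6]{AMZ} as well. Here $E_0$ and $I_0$ bound the two functionals
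at $t=0$. Thus \eqref{eq:rate} is the estimate of that theorem, with the same
dependence of the constant. A space-time bound on $J_\tau^4/\rho_\tau^3$ is also
assumed there, and we do not need it. The existence of GCP solutions is a
separate result, \cite[Theorem 2]{AMZ}, which we neither use nor reprove.
\end{rem}

\begin{rem}
The last sentence of \cite[Theorem 6]{AMZ} asserts that $\bar\rho$ is
dissipative whenever $f$ is convex, with no condition on $\mathcal C$. In that
generality the assertion is false, as Proposition \ref{prop:example} shows.
Part (3) is the corrected statement, and \eqref{eq:entropy} holds for all $f$
and $\mathcal C$.
\end{rem}

The proof in \cite{AMZ} has four stages: an entropy estimate for
\eqref{eq:QHD}, the extraction of a limit by compactness, a fourth-order bound
on this limit, and the computation and estimate of a relative entropy. We
replace all four by a direct comparison of two densities $\rho_\tau$ and
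$\rho_\eps$. The hypotheses already confine the densities to a bounded subset of
$H^2(\T)$. On this set the nonlinear terms of \eqref{eq:QDD} are Lipschitz and
of lower order than $\frac14\d_x^4$, so their structure plays no role in the
convergence. The inertial term is handled by one integration by parts in time.
This leaves no contribution at $t=0$, because the two densities agree there, so
the initial currents never enter.

The ingredients are classical. Fourth-order damped wave equations are used to
study smooth QHD solutions in \cite{HJL,JL,JLM}. The semilinear treatment of
positive solutions of \eqref{eq:QDD}, without pressure and potential, goes back
to \cite{BLS}. Energy estimates for differences are a standard tool for
hyperbolic-parabolic singular limits; see \cite{Li} and, for a recent example,
\cite{CG}. The integration by parts in time also appears in \cite{AMZ}, with a
logarithmic multiplier, and the calculation behind \eqref{eq:entropy} is the
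usual one \cite{DGJ,AMZ}. What we add is the observation that, under
\eqref{eq:hyp}, the multiplier $\rho_\tau-\rho_\eps$ suffices. The proofs below
use no result from these works.

\subsection{Outline of the paper}

Section \ref{sect:def} contains the definitions and a Lipschitz estimate. In
Section \ref{sect:unif} we eliminate the current and restate \eqref{eq:hyp} in
Sobolev norms. The convergence is proved in Section \ref{sect:limit}, and the
entropy is treated in Section \ref{sect:entropy}.

\section{Definitions and preliminaries}\label{sect:def}

We write $\|\cdot\|$ for the norm of $L^2(\T)$, and $\langle\cdot,\cdot\rangle$
for its scalar product and for the pairing of $H^{-2}$ with $H^2$. Space-time
norms are taken over $(0,T)\times\T$. We use the Sobolev norms
$\|w\|_{H^s}^2=\sum_{k\in\Z}(1+(2\pi k)^4)^{s/2}|\hat w_k|^2$, for which
\begin{equation}\label{eq:sob}
\|w\|_{H^2}^2=\|w\|^2+\|\d_x^2w\|^2,\quad
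\|w\|_{H^1}^2\leq\|w\|\,\|w\|_{H^2},\quad
\|w\|_{L^\infty}\leq C\|w\|_{H^1}.
\end{equation}
The notions of solution are those of \cite{AMZ}.

\begin{defn}[GCP solutions]\label{def:GCP}
A pair $(\rho_\tau,J_\tau)$ with $\inf\rho_\tau>0$ is a GCP solution on $[0,T]$
if $\sqrt{\rho_\tau}\in L^\infty_tH^1_x$, the functions
$J_\tau/\sqrt{\rho_\tau}$, $\d_t\sqrt{\rho_\tau}$ and
$\sqrt{\rho_\tau}\mu_\tau$ belong to $L^\infty_tL^2_x$, and the Cauchy problem
\eqref{eq:QHD} holds in distributions, with the quantum term in the last form of
\eqref{eq:bohm}.
\end{defn}

\begin{defn}[Weak and dissipative solutions]\label{def:QDD}
A density $\bar\rho$ with $\sqrt{\bar\rho}\in L^2_tH^1_x$ is a weak solution of
\eqref{eq:QDD} if, for all $\eta\in C^\infty_c([0,T)\times\T)$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^T\!\!\int_\T\bar\rho\Big(\d_t\eta-\frac14\d_x^4\eta\Big)
&+\big[(\d_x\sqrt{\bar\rho})^2+p(\bar\rho)\big]\d_x^2\eta\\
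&-\bar\rho\,\d_x\bar V\d_x\eta\,dxdt+\int_\T\rho_0\,\eta(0)\,dx=0.
\end{aligned}
\end{equation}
It is dissipative if, in addition, $\d_x^2\sqrt{\bar\rho}\in L^2_{t,x}$,
$\d_x\bar\rho^{1/4}\in L^4_{t,x}$ and, for $0\leq t<T$,
\begin{equation}\label{eq:diss}
H(\bar\rho(t))+\int_0^t\!\!\int_\T(\d_x^2\sqrt{\bar\rho})^2
+(\d_x\bar\rho^{1/4})^4\,dxds\leq H(\rho_0).
\end{equation}
\end{defn}

For a density $a$ of mass $M_0$, let $V[a]$ be the zero-mean solution of
$-\d_x^2V[a]=a-\mathcal C$. For $R>0$ set
\[
B_R=\Big\{a\in H^2(\T):\ a\geq\delta,\ \int_\T a\,dx=M_0,\
\|a\|_{H^2}+\|\d_xV[a]\|\leq R\Big\}.
\]
Poincar\'e's inequality gives $\|\d_xV[a]-\d_xV[b]\|\leq\|a-b\|$. Since the
$H^2$ norm is lower semicontinuous on $L^2(\T)$, it follows that $B_R$ is closed
in $L^2(\T)$. We collect the lower order terms of \eqref{eq:QDD} in
\[
F(a)=\d_x^2\Big(\frac{(\d_xa)^2}{4a}+p(a)\Big)+\d_x\big(a\,\d_xV[a]\big).
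\]

\begin{lem}\label{lem:lip}
There is $C=C(R,\delta,p)$ such that, for all $a,b\in B_R$,
\begin{align}
\|F(a)-F(b)\|_{H^{-2}}&\leq C\|a-b\|_{H^1},\label{eq:lipF}\\
\|\d_x^2\log a-\d_x^2\log b\|&\leq C\|a-b\|_{H^2}.\label{eq:liplog}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:sob}, the pairs $(a,\d_xa)$ and $(b,\d_xb)$ take values in a fixed
compact rectangle in $(0,\infty)\times\R$. There the function
$(s,q)\mapsto q^2/(4s)+p(s)$ is Lipschitz. Moreover,
\[
\|a\,\d_xV[a]-b\,\d_xV[b]\|\leq R\|a-b\|_{L^\infty}+\|b\|_{L^\infty}\|a-b\|.
\]
This proves \eqref{eq:lipF}. Next, $\d_x^2\log a=\d_x^2a/a-(\d_xa/a)^2$. The
second term is again a Lipschitz function of $(a,\d_xa)$, and for the first one
\[
\Big\|\frac{\d_x^2a}a-\frac{\d_x^2b}b\Big\|
\leq\frac1\delta\|\d_x^2(a-b)\|+\frac R{\delta^2}\|a-b\|_{L^\infty}.\qedhere
\]
\end{proof}

\section{The density equation and uniform estimates in
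\texorpdfstring{$\tau$}{tau}}\label{sect:unif}

From now on the hypotheses of Theorem \ref{thm:main} are in force, and constants
depend only on $M_0,K,\delta,T$ and $f$. Apply $-\d_x$ to the momentum equation
and use the continuity equation. This gives, in distributions,
\begin{equation}\label{eq:density}
\d_t(\rho_\tau+g_\tau)+\frac14\d_x^4\rho_\tau=F(\rho_\tau)+\d_x^2h_\tau,
\qquad g_\tau=\tau^2\d_t\rho_\tau,\quad
h_\tau=\frac{\tau^2J_\tau^2}{\rho_\tau}.
\end{equation}

\begin{prop}\label{prop:bounds}
We have $\rho_\tau\in C([0,T];L^2)$ and $\rho_\tau(0)=\rho_0$. There are
constants $R$ and $C$ such that $\rho_\tau(t)\in B_R$ for all $t\in[0,T]$, and
\begin{equation}\label{eq:bounds}
\|\d_t\rho_\tau\|_{L^2_{t,x}}\leq C,\qquad
\|g_\tau\|_{L^2_{t,x}}\leq C\tau^2,\qquad
\|g_\tau\|_{L^\infty_tL^2_x}+\|h_\tau\|_{L^2_{t,x}}\leq C\tau.
\end{equation}
\end{prop}

\begin{proof}
Put $u=\sqrt{\rho_\tau}$. The continuity equation conserves the mass, so the
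bound on $E_\tau$ controls $u$ and $V_\tau$ in $L^\infty_tH^1_x$. Hence
$\delta\leq\rho_\tau\leq C$ and $|f'(\rho_\tau)|+|V_\tau|\leq C$. Since
$-\d_xJ_\tau=\d_t\rho_\tau=2u\,\d_tu$, assumption \eqref{eq:hyp} yields
\[
\|J_\tau\|_{L^2_tH^1_x}+\tau\|J_\tau\|_{L^\infty_tH^1_x}\leq C.
\]
In particular $|\tau J_\tau|\leq C$, so $|h_\tau|\leq C\tau|J_\tau|$. As
$g_\tau=-\tau^2\d_xJ_\tau$, all the bounds in \eqref{eq:bounds} follow. The
first of them makes $\rho_\tau$ continuous in time with values in $L^2$, and the
weak form of the continuity equation gives $\rho_\tau(0)=\rho_0$.

Finally, by \eqref{eq:chem},
\[
\d_x^2u=-2\tau u\mu_\tau
+u\Big(\frac{\tau^2J_\tau^2}{\rho_\tau^2}+2f'(\rho_\tau)+2V_\tau\Big).
\]
The first term is bounded in $L^\infty_tL^2_x$ by the bound on $I_\tau$, and the
second is bounded pointwise. Thus $u$, and with it $\rho_\tau=u^2$, is bounded
in $L^\infty_tH^2_x$. For a suitable $R$ we get $\rho_\tau(t)\in B_R$ for almost
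every $t$, and then for every $t$ because $B_R$ is closed.
\end{proof}

\section{Relaxation-time limit and convergence rate}\label{sect:limit}

The main step is an estimate in the Banach space
\[
X=C([0,T];L^2(\T))\cap L^2(0,T;H^2(\T)).
\]

\begin{prop}\label{prop:cauchy}
For any two relaxation times $\eps\leq\tau$ of the family,
\begin{equation}\label{eq:cauchy}
\|\rho_\tau-\rho_\eps\|_X\leq C\tau.
\end{equation}
\end{prop}

\begin{proof}
Let $r=\rho_\tau-\rho_\eps$, $g=g_\tau-g_\eps$ and $h=h_\tau-h_\eps$. Since
$\eps\leq\tau$, the bounds \eqref{eq:bounds} hold with $r,g,h$ in place of
$\rho_\tau,g_\tau,h_\tau$. By \eqref{eq:density},
\begin{equation}\label{eq:diff}
\d_t(r+g)+\frac14\d_x^4r=\Phi:=F(\rho_\tau)-F(\rho_\eps)+\d_x^2h,
\qquad r(0)=0.
\end{equation}
Test with $r$ and integrate the term containing $\d_tg$ by parts in time. For
almost every $t$,
\begin{equation}\label{eq:energy}
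\begin{aligned}
\frac12\|r(t)\|^2+\frac14\int_0^t\|\d_x^2r\|^2ds
={}&\int_0^t\langle\Phi,r\rangle\,ds\\
&-\langle g(t),r(t)\rangle+\int_0^t\langle g,\d_tr\rangle\,ds.
\end{aligned}
\end{equation}
To justify this, note that $\hat r_k\in H^1(0,T)$ for each $k$, and then
$\hat g_k\in H^1(0,T)$ by \eqref{eq:diff}. So the identity holds for each
Fourier mode, with no term at $t=0$ because $\hat r_k(0)=0$. The modes can be
summed by the Cauchy--Schwarz inequality, since $r\in X$,
$\d_tr\in L^2_{t,x}$, $g\in L^\infty_tL^2_x$ and $\Phi\in L^2_tH^{-2}_x$.

By \eqref{eq:lipF}, \eqref{eq:sob} and Young's inequality,
\begin{align*}
|\langle\Phi,r\rangle|
&\leq C\|r\|^{1/2}\|r\|_{H^2}^{3/2}+\|h\|\,\|\d_x^2r\|\\
&\leq\frac18\|\d_x^2r\|^2+C\|r\|^2+C\|h\|^2.
\end{align*}
By \eqref{eq:bounds},
\[
|\langle g(t),r(t)\rangle|\leq\frac14\|r(t)\|^2+C\tau^2,\qquad
\int_0^T\|h\|^2+|\langle g,\d_tr\rangle|\,ds\leq C\tau^2.
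\]
Inserting these bounds in \eqref{eq:energy}, we obtain
\[
\frac14\|r(t)\|^2+\frac18\int_0^t\|\d_x^2r\|^2ds
\leq C\tau^2+C\int_0^t\|r\|^2ds.
\]
By continuity this holds for every $t\in[0,T]$, and Gronwall's inequality gives
\eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
By Proposition \ref{prop:cauchy}, $\rho_\tau$ converges in $X$ to some
$\bar\rho$ as $\tau\to0$. Letting $\eps\to0$ in \eqref{eq:cauchy} gives
\[
\|\rho_\tau-\bar\rho\|_X\leq C\tau.
\]
Since $B_R$ is closed, $\bar\rho(t)\in B_R$ for all $t$. Now \eqref{eq:rate}
follows from \eqref{eq:liplog} and $\rho_\tau\leq C$.

By \eqref{eq:lipF}, $F(\rho_\tau)\to F(\bar\rho)$ in $L^2_tH^{-2}_x$. By
\eqref{eq:bounds}, $g_\tau$ and $h_\tau$ tend to $0$ in $L^2_{t,x}$, and
$\d_t\bar\rho\in L^2_{t,x}$. Passing to the limit in \eqref{eq:density}, we find
\begin{equation}\label{eq:limit}
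\d_t\bar\rho+\frac14\d_x^4\bar\rho=F(\bar\rho)\quad\text{in }L^2_tH^{-2}_x,
\qquad\bar\rho(0)=\rho_0.
\end{equation}
Testing with $\eta$ and integrating by parts gives \eqref{eq:weak}.
\end{proof}

\section{Entropy identity and dissipation}\label{sect:entropy}

The limit is regular enough for its entropy to be computed directly from
\eqref{eq:limit}.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
Since $\bar\rho(t)\in B_R$, both $\log\bar\rho$ and $u=\sqrt{\bar\rho}$ belong
to $L^\infty_tH^2_x$. Since $\d_t\bar\rho\in L^2_{t,x}$ and the mass is
constant, the chain rule shows that $H(\bar\rho(t))$ is absolutely continuous,
with derivative $\langle\d_t\bar\rho,\log\bar\rho\rangle$. Write
\eqref{eq:limit} as
\[
\d_t\bar\rho=-\frac14\d_x^2(\bar\rho\,\d_x^2\log\bar\rho)
+\d_x^2p(\bar\rho)+\d_x(\bar\rho\,\d_x\bar V)
\]
and test with $\log\bar\rho$. Using $p'(s)=sf''(s)$ and the Poisson equation, we
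get
\[
-\frac d{dt}H(\bar\rho)=\int_\T\frac14\bar\rho(\d_x^2\log\bar\rho)^2
+f''(\bar\rho)(\d_x\bar\rho)^2+\bar\rho(\bar\rho-\mathcal C)\,dx.
\]
An integration by parts gives
$\int_\T u^{-1}(\d_xu)^2\d_x^2u\,dx=\frac13\int_\T u^{-2}(\d_xu)^4dx$. Hence the
first term on the right equals
\[
\int_\T\Big(\d_x^2u-\frac{(\d_xu)^2}u\Big)^2dx
=\int_\T(\d_x^2u)^2+\frac{(\d_xu)^4}{3u^2}\,dx.
\]
As $u^{-2}(\d_xu)^4=16(\d_x\bar\rho^{1/4})^4$, integration in time proves
\eqref{eq:entropy}.

If $\mathcal C\equiv M_0$, then
$\int_\T\bar\rho(\bar\rho-\mathcal C)\,dx=\|\bar\rho-M_0\|^2\geq0$. If also
$f''\geq0$, then \eqref{eq:entropy} implies \eqref{eq:diss}.
\end{proof}

For a general profile, $\int_\T\rho(\rho-\mathcal C)\,dx$ has no sign. This term
appears in the entropy estimate of \cite[Section 5]{AMZ}, but is omitted when
that estimate is applied in \cite[Section 6]{AMZ}. The following example shows
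that it cannot be dropped.

\begin{prop}\label{prop:example}
Let $f(s)=s^2$, and let $\rho_0$ be smooth, positive and not constant. There are
a smooth doping profile and a family of solutions satisfying the hypotheses of
Theorem \ref{thm:main}, and those of \cite[Theorem 6]{AMZ}, whose limit violates
\eqref{eq:diss} for every $t>0$.
\end{prop}

\begin{proof}
Set
\[
W=\frac{\d_x^2\sqrt{\rho_0}}{2\sqrt{\rho_0}}-f'(\rho_0),\qquad
\mathcal C=\rho_0+\d_x^2W.
\]
Then $\int_\T\mathcal C\,dx=M_0$ and $V[\rho_0]=W-\int_\T W\,dx$. Since
$\d_xp(\rho_0)=\rho_0\,\d_xf'(\rho_0)$, the pair $(\rho_\tau,J_\tau)=(\rho_0,0)$
is a stationary solution of \eqref{eq:QHD} for every $\tau$. It has
$\tau\mu_\tau=-\int_\T W\,dx$, so $E_\tau$ and $I_\tau$ are finite and
independent of $t$ and $\tau$. All the space-time integrals in the hypotheses
vanish. The limit is $\bar\rho=\rho_0$, and \eqref{eq:diss} would give
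$t\,\|\d_x^2\sqrt{\rho_0}\|^2\leq0$. This is impossible for $t>0$, because
$\rho_0$ is periodic and not constant.
\end{proof}

\begin{rem}
The profile in this example is positive when $\rho_0$ is close to a positive
constant in $C^4(\T)$. Moreover, $\mathcal C\equiv M_0$ is the only profile for
which \eqref{eq:QDD} has a dissipative solution with $\rho_0\equiv M_0$. Indeed,
$H(\rho_0)=0$ and Jensen's inequality force such a solution to be
$\bar\rho\equiv M_0$, and then \eqref{eq:QDD} reduces to $\d_x^2\bar V=0$.
\end{rem}

\end{document}
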